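\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Transversality in arbitrary codimension]{Transversality of holomorphic mappings between generic submanifolds in complex spaces of different dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
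Let $H$ be a holomorphic map sending a smooth generic submanifold $M\subset\C^{n+d}$ of codimension $d$ into another one, $M'\subset\C^{N+d'}$, of codimension $d'\le d$. Suppose that the Levi form of $M'$ has rank at least $r$ in every nonzero characteristic direction. We prove that $H$ is CR transversal if $2N-r\le 2n-1$ and the positive dimensional fibers of $H$ fill a set of codimension greater than $d$. If complex characteristic directions are included in the rank condition, codimension greater than $d-d'+1$ suffices, and this is optimal. The bound $2n-1$ is sharp for every source with $n\ge d$. Ebenfelt and Son had treated hypersurfaces under the bound $2n-2$, and asked whether $2n-1$ is allowed.

These results follow from an inequality that holds for all non-transversal maps. It involves a finer invariant than the Levi rank, and so applies also to targets whose Levi form vanishes at the given point. For hypersurfaces, we further find the exact range of transversality when the source is of finite type and the rank of $H$ is bounded below outside a set of codimension two.
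\end{abstract}
\maketitle

\section{Introduction}

By the Hopf lemma, a nonconstant holomorphic map between strictly pseudoconvex hypersurfaces has a nonzero normal derivative. Without convexity, or for submanifolds of higher codimension, one needs other reasons for such a conclusion. This paper provides one in terms of dimensions, for generic submanifolds of arbitrary CR dimensions and codimensions.

Throughout, $M\subset\C^{n+d}$ and $M'\subset\C^{N+d'}$ are smooth generic submanifolds through $p$ and $p'$, of CR dimensions $n,N\ge1$ and codimensions $d\ge d'\ge1$, and $H\colon(\C^{n+d},p)\to(\C^{N+d'},p')$ is a holomorphic germ with $H(M)\subset M'$. The map is \emph{CR transversal} at $p$ if
\[
T^{1,0}_{p'}M'+dH(T^{1,0}_p\C^{n+d})=T^{1,0}_{p'}\C^{N+d'}.
\]
(This would be impossible for $d<d'$.) For hypersurfaces it is ordinary transversality.

Suppose first that $N=n$ and $d=d'$. Finite maps into a manifold of finite type are then CR transversal, by Baouendi and Rothschild \cite{BR90} for $d=1$ and by Ebenfelt and Rothschild \cite{ER06} in general. Ebenfelt and Son \cite{ES1} proved the same for maps of generic full rank from a source of finite type. For $N>n$, the results known to us concern hypersurfaces. Baouendi, Ebenfelt and Rothschild \cite{BER07} gave conditions for transversality at most points. For a Levi nondegenerate source and a hyperquadric target of the same signature, Huang, Zhang and Zhu \cite{HZZ} recently proved transversality at all points for every map that does not send an open set into $M'$, extending \cite{BH,HZ}; they also showed that this fails for general targets.

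Our starting point is the main theorem of Ebenfelt and Son in \cite{ES2}. Let $W_H$ be the set where $H$ is not an immersion. They proved, for $d=d'=1$, that $H$ is transversal if $\codim W_H\ge2$ and $2N-r\le2n-2$, where $r$ is the Levi rank of $M'$ at $p'$. For finite maps from a source of finite type they required $2N-r\le 2n-3$. They gave a counterexample with $2N-r=2n$ and left the value $2n-1$ open.

To state our results, let $\rho'=(\rho'_1,\dots,\rho'_{d'})^t$ be a real defining function for $M'$. For a row vector $\lambda\in\C^{d'}$, let $\cL_\lambda$ be the restriction to $T^{1,0}_{p'}M'$ of the form with matrix $\sum_j\lambda_j(\rho'_j)_{Z'\bar Z'}(p')$, and put
\[
r:=\min_{0\ne\lambda\in\R^{d'}}\rk\cL_\lambda,\qquad
r_\C:=\min_{0\ne\lambda\in\C^{d'}}\rk\cL_\lambda .
\]
For a hypersurface both numbers are the Levi rank. We replace $W_H$ by its analytic subset
\[
E_H:=\{Z\colon Z\text{ is not an isolated point of }H^{-1}(H(Z))\}.
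\]
Codimensions refer to germs at $p$, and the empty germ has infinite codimension. The germ of $E_H$ is empty exactly when $H$ is finite.

\begin{theorem}\label{main}
The map $H$ is CR transversal at $p$ in each of the following cases:
\begin{enumerate}
\item[(i)] $2N-r\le 2n-1$ and $\codim E_H\ge d+1$;
\item[(ii)] $2N-r_\C\le 2n-1$ and $\codim E_H\ge d-d'+2$.
\end{enumerate}
In particular, every finite map is CR transversal if $2N-r\le2n-1$.
\end{theorem}

No type condition is imposed on $M$. For $d=d'=1$ the two cases coincide. They answer the question of \cite{ES2}, and contain both of the theorems just quoted from that paper. If $H$ is an immersion at $p$, the conclusion follows from a computation with $2$-jets (compare \cite[\S3]{BER07}); the difficulty is that $dH(p)$ may have small rank or vanish.

The next three examples are constructed in Section \ref{examples}. The first shows that no information about the source, beyond $n$, could improve the bound $2n-1$ when $n\ge d$.

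\begin{example}\label{ex1}
Let $M$ be any generic submanifold with $n\ge d$, let $1\le d'\le d$, and let $n+d-d'+1\le N\le 2n-d'+1$. There are a target $M'$ with $2N-r=2N-r_\C=2n$ and an embedding $H$ that is not CR transversal.
\end{example}

The second shows that the codimension in (ii) is optimal for all $d$ and $d'$, even for sources of finite type.

\begin{example}\label{ex2}
Let $c:=d-d'+1\ge1$ and $n\ge3c+d'$. There are real-analytic $M$ and $M'$, with $M$ of finite type and $2N-r_\C\le2n-1$, and a polynomial map $H$ that is not CR transversal, such that $E_H=W_H$ has codimension $c$.
\end{example}

The third shows that the two cases cannot be merged by using $r$ in (ii).

\begin{example}\label{ex3}
For $d=d'=2$, $n=9$ and $N=14$, there is a map that is not CR transversal, although $2N-r=16\le 2n-1$ and $E_H=W_H$ has codimension $2$.
\end{example}

Theorem \ref{main} is a special case of an inequality that needs no hypothesis on $H$ or on the Levi form. We say that $\lambda\in\C^{d'}$ \emph{annihilates} $H$ if the covector $\lambda\,\partial\rho'(p')$ vanishes on the image of $dH(p)$. Let $f_k(H)$ be the largest generic fiber dimension of $H|_Y$, where $Y$ runs over the irreducible analytic germs at $p$ of codimension at most $k$. Thus $f_k(H)=0$ if $\codim E_H>k$.

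On the target side, let $\mathcal M'=\{\rho'(Z',\xi')=0\}$ be the formal complexification of $M'$ at $p'$. The space $\mathcal M'\times\C^{d'}$ carries the tautological form $\theta=\lambda\rho'_{Z'}\,dZ'$. For $\lambda\ne0$, define $\iota(\lambda)$ so that $\iota(\lambda)+d'$ is the largest rank of a formal map into this space that passes through $(p',\bar p',\lambda)$ and pulls $\theta$ back to zero. The precise definition is given in Section \ref{prelim}.

\begin{theorem}\label{general}
Suppose that $H$ is not CR transversal at $p$.
\begin{enumerate}
\item[(a)] Every nonzero $\lambda\in\C^{d'}$ annihilating $H$ satisfies
\[
2n\le\iota(\lambda)+2f_d(H).
\]
\item[(b)] Some nonzero $\lambda\in\C^{d'}$ annihilating $H$ satisfies
\[
2n\le\iota(\lambda)+2f_{d-d'+1}(H).
\]
\end{enumerate}
\end{theorem}

The invariant $\iota$ is easy to estimate. If $M'$ is given in normal coordinates by $w=Q(z,\bar z,\bar w)$, let $e(\lambda)$ be the dimension at $0$ of the formal variety $\{\chi\in\C^N\colon\lambda Q_z(0,\chi,0)=0\}$. The kernel of $\cL_\lambda$ corresponds to the Zariski tangent space of this variety, which can be much larger than the variety itself.

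\begin{proposition}\label{iota}
For every $\lambda\ne0$ we have $\iota(\lambda)\le N+e(\lambda)\le2N-\rk\cL_\lambda$. If $M'$ is of finite type at $p'$, then also $\iota(\lambda)\le2N-1$.
\end{proposition}

\begin{corollary}\label{degenerate}
Theorem \ref{main} remains true with $2N-r$ replaced by the maximum of $N+e(\lambda)$ over real $\lambda\neq 0$, and $2N-r_\C$ by the maximum over complex $\lambda\neq 0$.
\end{corollary}

For instance, for a real-analytic tube $\im w=\varphi(\re z)$ with $\varphi=O(|\re z|^2)$, the number $e$ is the dimension of the complex critical locus of $\varphi$. Hence all finite maps into $\im w=\sum_{j=1}^N(\re z_j)^3$ are transversal at $0$ when $N\le2n-1$, although $r=0$. Also, for $N=n$, Theorem \ref{general} and the last part of Proposition \ref{iota} recover the theorem of \cite{ER06} quoted above.

Theorem \ref{general} is sharp in the following respects. If we replace $M$ in Example \ref{ex1} by $M\times\C^f$ and let $H$ ignore the new variables, we get equality for any value $f$ of the fiber dimension. Example \ref{ex2} shows that the index $d-d'+1$ in (b) cannot be lowered. The same holds for the index $d$ in (a): take Example \ref{ex2} with a hypersurface target, and multiply that target by $\R^{d'-1}$. In Theorem \ref{main}(i) itself, our examples show the codimension $d+1$ to be optimal when $d'=1$ and when $d=d'=2$; we do not determine its best value in the other cases.

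Finally, let $d=d'$ and allow $H$ to contract a hypersurface. Following \cite{ES2}, put $W_H^s:=\{Z\colon\rk H_Z(Z)<s\}$ for $1\le s\le n+d$.

\begin{theorem}\label{mains}
Suppose that $d=d'$, $M$ is of finite type at $p$, $H$ has generic rank $n+d$, and $\codim W_H^s\ge2$. If
\[
2N-r_\C\le\min(2n-1,\ n+s-d),
\]
then $H$ is CR transversal at $p$.
\end{theorem}

For hypersurfaces the condition reads $2N-r\le n+\min(s,n)-1$, in place of $2N-r\le n+s-3$ in \cite{ES2}. The case $N=n$ is covered by \cite{ES1}, and in all remaining cases transversality can fail:

\begin{example}\label{ex4}
Let $N>n$, $0\le r\le N$ and $1\le s\le n+1$ satisfy $2N-r\ge n+\min(s,n)$. There is a non-transversal polynomial map of generic rank $n+1$, with $W_H^s=\emptyset$, from $\{\im w=|z|^2\}\subset\C^{n+1}$ into a hypersurface in $\C^{N+1}$ of Levi rank $r$ at $p'$.
\end{example}

From \cite{ES2} we take the method of doing linear algebra at the generic point of a formal component of the non-transversality locus. Lifting to the conormal bundle is a classical device; see \cite{W}. The main point here is that the lifted locus is the common zero set of only $d$ equations, while its image is isotropic for the symplectic form of the cotangent bundle. Only Taylor series enter the proofs. They therefore apply to formal maps and to smooth CR maps, once $f_k(H)$ and the condition on $W_H^s$ are read algebraically as in Lemma \ref{formal}.

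\section{Preliminaries}\label{prelim}

We refer to \cite{BER99} for formal CR geometry and to \cite{Mat} for commutative algebra. Take $p=0$ and $p'=0$, and write $m=n+d$, $m'=N+d'$. Replace the real defining functions $\rho,\rho'$ of $M,M'$ by their Taylor series, and $\bar Z,\bar Z'$ by independent variables $\xi,\xi'$. With $\bar H$ obtained by conjugating the coefficients of $H$, we have
\begin{equation}\label{basic}
\rho'(H(Z),\bar H(\xi))=a(Z,\xi)\rho(Z,\xi)
\end{equation}
for a $d'\times d$ matrix $a$ of power series with $a(0)$ real. Differentiation gives $\rho'_{Z'}(0)H_Z(0)=a(0)\rho_Z(0)$, and $\rho_Z(0)$ has rank $d$. Hence $\lambda$ annihilates $H$ if and only if $\lambda a(0)=0$. So $H$ fails to be CR transversal exactly when $\rk a(0)<d'$, and in that case some nonzero real $\lambda$ annihilates $H$.

Let $\cO:=\C[[Z,\xi]]/(\rho)$. For a suitable splitting $Z=(z,w)$, $\xi=(\chi,\tau)$ in $\C^n\times\C^d$, the implicit function theorem gives
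\[
\cO=\C[[Z,\chi]]=\C[[z,\xi]].
\]
The $(0,1)$ vector fields are the derivations of $\cO$ that kill $Z$, and the $(1,0)$ fields are those that kill $\xi$. Finite type means that these fields and their iterated brackets span the tangent space at $0$. By Nakayama's lemma, they then generate all formal vector fields over $\cO$.

On the target, put $\Psi(Z',\xi',\lambda):=\lambda\rho'(Z',\xi')$ and
\[
B':=\frac{\partial(\Psi_{Z'},\Psi_\lambda)}{\partial(\xi',\lambda)}
=\begin{pmatrix}\Psi_{Z'\xi'}&(\rho'_{Z'})^t\\ \rho'_{\xi'}&0\end{pmatrix}.
\]
This is a square matrix of size $m'+d'$. At the origin both borders have rank $d'$, and $\Psi_{Z'\xi'}$ restricts on their kernels to the Levi form. Thus
\begin{equation}\label{border}
\rk B'(0,0,\lambda^0)=\rk\cL_{\lambda^0}+2d'.
\end{equation}
The number $e(\lambda^0)$ is the Krull dimension of
\begin{equation}\label{fiber}
\C[[\xi',\lambda-\lambda^0]]\big/\big(\rho'(0,\xi'),\ \lambda\rho'_{Z'}(0,\xi')-\lambda^0\rho'_{Z'}(0,0)\big).
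\end{equation}
Indeed, with the defining function $w-Q(z,\chi,\tau)$ in normal coordinates, the equations become $\tau=0$, $\lambda=\lambda^0$, $\lambda^0Q_z(0,\chi,0)=0$.

Let $A=\C[[x]]/P$, where $x=(x_1,\dots,x_l)$ and $P$ is prime, and let $K$ be the field of fractions of $A$. Denote by $T_A$ the $K$-vector space of derivations $\delta$ of $K$ that obey the chain rule $\delta(g(x))=\sum g_{x_i}(x)\,\delta x_i$ for all power series $g$. The map $\delta\mapsto\delta x$ identifies $T_A$ with the space of vectors in $K^l$ killed by the gradients of all elements of $P$.

\begin{lemma}\label{derivations}
{\rm (a)} $T_A$ is closed under brackets, and $\dim_KT_A\ge\dim A$.

{\rm (b)} Let $R$ be a quotient of a formal power series ring and $\phi\colon R\to A$ a local homomorphism of $\C$-algebras. Let $g_1,\dots,g_k$ generate an ideal primary to the maximal ideal of $R$. If $\delta\in T_A$ kills every $\phi(g_i)$, then it kills $\phi(R)$.
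\end{lemma}

\begin{proof}
(a) A bracket obeys the chain rule because the second derivatives cancel. The localization $\C[[x]]_P$ is regular, so its maximal ideal is generated by $\hgt P$ elements of $P$. Their gradients span, over $K$, the gradients of all elements of $P$. Hence $\dim T_A\ge l-\hgt P=\dim A$.

(b) The ring $R$ is finite over its subring of power series in $g_1,\dots,g_k$. By the chain rule, $\delta$ kills the image of that subring. Every element of $\phi(R)$ is algebraic over this image, and is killed too since the characteristic is zero.
\end{proof}

A \emph{formal map based at} $\lambda^0$ is a tuple $\gamma=(Z',\xi',\lambda)$ of elements of some $A$ as above, such that $Z'$, $\xi'$ and $\lambda-\lambda^0$ lie in the maximal ideal and $\rho'(Z',\xi')=0$. Its \emph{rank} is the dimension of $\{\delta\gamma\colon\delta\in T_A\}$. It is \emph{integral} if
\begin{equation}\label{integral}
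\eta\cdot\delta Z'=0\quad\text{for all }\delta\in T_A,\qquad\text{where }\eta:=\lambda\rho'_{Z'}(Z',\xi').
\end{equation}
By definition, $\iota(\lambda^0)+d'$ is the largest rank of an integral map based at $\lambda^0$.

For a prime $\fp\subset\C[[Z]]$, consider the matrix whose rows are the gradients of the components of $H$ and of a set of generators of $\fp$. Let $f(\fp)$ be the dimension of its kernel over the field of fractions of $\C[[Z]]/\fp$. For primes of $\C[[\xi]]$ we use $\bar H$ instead; conjugation of coefficients reduces this case to the first.

\begin{lemma}\label{formal}
If $\hgt\fp\le k$, then $f(\fp)\le f_k(H)$. If moreover $\codim W_H^s>k$, then $H_Z$ has rank at least $s$ modulo $\fp$.
\end{lemma}

\begin{proof}
Since $\C[[Z]]$ is flat over $\C\{Z\}$, the prime $\fp_0=\fp\cap\C\{Z\}$ defines an irreducible germ $Y$ of codimension at most $k$. At a generic point of $Y$, the gradients of $H$ and of generators of $\fp_0$ have rank at least $m-f_k(H)$. So some minor of this size is not in $\fp_0$. Being convergent, it is not in $\fp$ either. This proves the first claim. The second follows in the same way, as $Y\not\subset W_H^s$.
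\end{proof}

For a formal map one defines $f_k(H)$ as the maximum of $f(\fp)$ over $\hgt\fp\le k$. It is zero for finite maps, by Lemma \ref{derivations}(b).

\section{The non-transversality locus and proof of Theorem \ref{main}}\label{locus}

Assume that $\rk a(0)<d'$. We study the locus $\{\rho=0,\ \lambda a=0\}$ near a point $(0,0,\lambda^0)$. The ring $\cO[[\lambda-\lambda^0]]$ is regular of dimension $2n+d+d'$. For a prime $P$ of this ring, put
\[
\fq:=P\cap\cO,\qquad\fp_1:=\fq\cap\C[[Z]],\qquad\fp_2:=\fq\cap\C[[\xi]].
\]
All these ring extensions are flat, so $\hgt\fp_i\le\hgt\fq\le\hgt P$. We call $P$ \emph{admissible} if it contains the $d$ components of $\lambda a$ and $\hgt P\le d$. In that case $\lambda^0a(0)=0$.

\begin{lemma}\label{primes}
{\rm (a)} For every $\lambda^0$ with $\lambda^0a(0)=0$ there is an admissible prime.

{\rm (b)} For some $\lambda^0\ne0$ there is an admissible prime with $\hgt\fq\le d-d'+1$.
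\end{lemma}

\begin{proof}
For (a), take a minimal prime over the proper ideal $(\lambda a)$ and apply Krull's height theorem.

For (b), let $\fq$ be a minimal prime over the proper ideal of $\cO$ generated by the $d'\times d'$ minors of $a$. By the height bound for determinantal ideals \cite[Theorem 13.10]{Mat}, $\hgt\fq\le d-d'+1$. Over the field of fractions $K_0$ of $\cO/\fq$ there is a row vector $\mu\ne0$ with $\mu a=0$. Let $\mathfrak P$ be the kernel of
\[
\cO[\lambda]\to K_0[t],\qquad\lambda\mapsto t\mu .
\]
It is a prime, homogeneous in $\lambda$, which contains $\lambda a$ and lies over $\fq$. In $K_0[\lambda]$ it generates the ideal of a line. The dimension formula for flat extensions \cite[Theorem 15.1]{Mat} gives
\[
\hgt\mathfrak P=\hgt\fq+d'-1\le d.
\]

Let $\mathfrak m$ be the maximal ideal of $\cO$. The image of $\mathfrak P$ in $(\cO/\mathfrak m)[\lambda]=\C[\lambda]$ has a zero $\lambda^0\ne0$. Otherwise it would contain all forms of some degree $\nu$. By Nakayama's lemma so would $\mathfrak P$, contradicting $\mu\ne0$. Now $\cO[[\lambda-\lambda^0]]$ is the completion of $\cO[\lambda]$ at the maximal ideal $(\mathfrak m,\lambda-\lambda^0)\supset\mathfrak P$. By flatness, a minimal prime $P$ over the extension of $\mathfrak P$ contracts to $\mathfrak P$ and has the same height. This $P$ is as required.
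\end{proof}

\begin{lemma}\label{key}
Let $P$ be admissible, with $\lambda^0\neq0$. Then
\[
2n\le\iota(\lambda^0)+f(\fp_1)+f(\fp_2).
\]
\end{lemma}

\begin{proof}
Let $A=\cO[[\lambda-\lambda^0]]/P$. By Lemma \ref{derivations}(a),
\begin{equation}\label{dimT}
\dim T_A\ge 2n+d+d'-\hgt P\ge2n+d'.
\end{equation}
By \eqref{basic}, the series
\begin{equation}\label{Phi}
\Phi(Z,\xi,\lambda):=\Psi(H(Z),\bar H(\xi),\lambda)=(\lambda a)\rho
\end{equation}
is a sum of products of two factors, each of which vanishes in $A$. Hence all its first partial derivatives vanish in $A$. Consider $\gamma:=(H(Z),\bar H(\xi),\lambda)$, with entries in $A$. It is a formal map based at $\lambda^0$. It is integral, because $\eta\cdot\delta(H(Z))=\Phi_Z\cdot\delta Z=0$.

Suppose that $\delta\gamma=0$. Then $\delta\lambda=0$ and $H_Z\,\delta Z=0$. The vector $\delta Z$ is also killed by the gradients of the elements of $\fp_1$, so it lies in a fixed subspace of dimension $f(\fp_1)$. Likewise $\delta\xi$ lies in a fixed subspace of dimension $f(\fp_2)$. Thus $\gamma$ has rank at least $2n+d'-f(\fp_1)-f(\fp_2)$.
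\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Lemma \ref{key} to the primes of Lemma \ref{primes}. We have $\hgt\fp_i\le d$ in case (a) and $\hgt\fp_i\le d-d'+1$ in case (b). Lemma \ref{formal} now bounds $f(\fp_i)$ as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{iota}]
Fix $\lambda^0\ne0$. The generators of the ideal in \eqref{fiber} have Jacobian matrix $B'(0,0,\lambda^0)$ at the base point. By \eqref{border},
\[
e:=e(\lambda^0)\le m'+d'-\rk B'(0,0,\lambda^0)=N-\rk\cL_{\lambda^0}.
\]

Let $\gamma=(Z',\xi',\lambda)$ be an integral map based at $\lambda^0$, and let $\delta_1,\delta_2\in T_A$. Applying \eqref{integral} to $\delta_1$, $\delta_2$ and $[\delta_1,\delta_2]$, we obtain
\begin{equation}\label{isotropic}
\begin{aligned}
0&=\delta_1(\eta\cdot\delta_2Z')-\delta_2(\eta\cdot\delta_1Z')-\eta\cdot[\delta_1,\delta_2]Z'\\
&=\delta_1\eta\cdot\delta_2Z'-\delta_2\eta\cdot\delta_1Z'.
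\end{aligned}
\end{equation}
So the vectors $(\delta Z',\delta\eta)$ form an isotropic subspace of the symplectic space $K^{2m'}$, and this subspace has dimension at most $m'$.

Choose series $g_1,\dots,g_e$ that give a system of parameters of the ring \eqref{fiber}. Together with $Z'$ and $\lambda\rho'_{Z'}-\lambda^0\rho'_{Z'}(0)$, they generate an ideal primary to the maximal ideal of $\C[[Z',\xi',\lambda-\lambda^0]]/(\rho')$. By Lemma \ref{derivations}(b), a derivation that kills $Z'$, $\eta$ and all $g_i(\gamma)$ kills $\gamma$. Hence the rank of $\gamma$ is at most $m'+e$, that is, $\iota(\lambda^0)\le N+e$.

Now let $M'$ be of finite type, and suppose that $\Gamma:=\{\delta\gamma\colon\delta\in T_A\}$ has dimension at least $2N+d'$. With all coefficients evaluated along $\gamma$, put
\begin{align*}
V&:=\{(u,u')\in K^{2m'}\colon\rho'_{Z'}u+\rho'_{\xi'}u'=0\},\\
D&:=\{(u,u')\in V\colon\rho'_{Z'}u=0\}.
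\end{align*}
Then $\dim V=2N+d'$. The forms $\theta_\mu(u,u'):=\mu\rho'_{Z'}u$ on $V$, for $\mu\in K^{d'}$, vanish on $D$, and $\theta_\mu\ne0$ for $\mu\ne0$. Let $\Gamma_0\subset V$ be the projection of $\Gamma$. If $\delta\gamma=(0,0,\mu)$, then $\delta\eta=\mu\rho'_{Z'}$, and \eqref{isotropic} shows that $\theta_\mu$ vanishes on $\Gamma_0$. Consequently
\[
\dim V\le\dim\Gamma\le\dim\Gamma_0+\dim V-\dim(\Gamma_0+D),
\]
which forces $D\subset\Gamma_0$.

It follows that every $(1,0)$ or $(0,1)$ field $L$ on $\mathcal M'$ has a lift, that is, a $\delta\in T_A$ with $\delta(g(Z',\xi'))=(Lg)(Z',\xi')$ for all series $g$. A bracket of lifts is a lift of the bracket. By finite type, some $2N+d'$ of the fields and their iterated brackets are linearly independent at $0$, hence over $K$. Therefore $\Gamma_0=V$. But $\theta_\lambda$ vanishes on $\Gamma_0$ by \eqref{integral}, and $\lambda\ne0$. This contradiction proves $\iota(\lambda^0)\le2N-1$.
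\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{degenerate}]
Suppose that $H$ is not CR transversal. In case (i) we have $f_d(H)=0$, and we apply Theorem \ref{general}(a) to a real $\lambda\ne0$ annihilating $H$. In case (ii) we have $f_{d-d'+1}(H)=0$, and we take the $\lambda$ given by Theorem \ref{general}(b). Either way,
\[
2n\le\iota(\lambda)\le N+e(\lambda)\le2N-\rk\cL_\lambda,
\]
contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem \ref{mains}}

Let $d=d'$, and suppose that $H$ is not CR transversal. Choose $\lambda^0$ and $P$ by Lemma \ref{primes}(b), so that $\hgt\fq\le1$, and keep the notation of Section \ref{locus}. The following lemma extends \cite[Lemma 4.2]{ES2} to higher codimension.

\begin{lemma}\label{oneside}
If $M$ is of finite type, then $\fp_1=0$ or $\fp_2=0$.
\end{lemma}

\begin{proof}
Otherwise both primes have height one, so $\fp_1=(b_1(Z))$ and $\fp_2=(b_2(\xi))$. As $\cO$ is a power series ring over each of $\C[[Z]]$ and $\C[[\xi]]$, the ideals $b_1\cO$ and $b_2\cO$ are prime. Both therefore equal $\fq$. The $(0,1)$ fields kill $b_1$ and the $(1,0)$ fields kill $b_2$, so all of them preserve $\fq$. By finite type, every formal vector field preserves $\fq$. Repeated differentiation of a nonzero element of $\fq$ then yields a unit in $\fq$, which is absurd.
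\end{proof}

\begin{proof}[Proof of Theorem \ref{mains}]
If $\fp_1$ and $\fp_2$ are both zero, then $f(\fp_1)=f(\fp_2)=0$, because $H$ has generic rank $m$. Lemma \ref{key} and Proposition \ref{iota} give $2N-r_\C\ge2n$, a contradiction.

By Lemma \ref{oneside}, and since the roles of $Z$ and $\xi$ can be exchanged, we may now assume that $\fp_1=(b(Z))\ne0$ and $\fp_2=0$. Over $K$, the matrix $\bar H_\xi$ has rank $m$, and $H_Z$ has rank at least $s$ by Lemma \ref{formal}. With $\Phi$ as in \eqref{Phi}, the chain rule gives
\[
B:=\frac{\partial(\Phi_Z,\Phi_\lambda)}{\partial(\xi,\lambda)}
=\begin{pmatrix}H_Z^t&0\\0&I\end{pmatrix}B'(\gamma)\begin{pmatrix}\bar H_\xi&0\\0&I\end{pmatrix}.
\]
By \eqref{border}, $B'(\gamma)$ has a minor of size $r_\C+2d$ that is a unit. Sylvester's rank inequality yields
\[
\rk B\ge r_\C+2d-(m'-s)-(m'-m)=s+m-(2N-r_\C).
\]

On the other hand, $b_Z\cdot\delta Z=0$ for all $\delta\in T_A$, and $b_Z\ne0$ over $K$ because $b$ is irreducible. By \eqref{dimT}, the derivations with $\delta Z=0$ form a space of dimension at least $2n+d-(m-1)=n+1$. Applying such a $\delta$ to the relations $\Phi_Z=0$ and $\Phi_\lambda=0$ in $A$ shows that $(\delta\xi,\delta\lambda)$ is in the kernel of $B$. Hence
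\[
\rk B\le m+d-(n+1)=2d-1.
\]
The two estimates give $2N-r_\C\ge n+s-d+1$, again a contradiction.
\end{proof}

\section{Proofs of the claims in the examples}\label{examples}

In each example, the pullback by $H$ of some real defining equation of $M'$ has zero differential at $0$. Thus $H$ is not CR transversal at $0$.

\subsection*{Example \ref{ex1}}
Choose coordinates $(z,w)\in\C^n\times\C^d$ in which $M$ has defining functions $\rho_j=\im w_j-h_j(z,\bar z)+O(3)$, with $h_j$ Hermitian. Put $c=d-d'+1$ and $q=N-n$, so that $c\le q\le n-d'+1$. On $\C^{N+d'}$ use coordinates $(z,w,v,t)$, with $v\in\C^{q-c}$ and $t\in\C$. Set
\begin{gather*}
(y_1,\dots,y_q):=(\rho_1,\dots,\rho_c,\im v_1,\dots,\im v_{q-c}),\\
S_j:=\sum_{l=1}^q y_l\,\re z_{j+l-1}\qquad(1\le j\le d').
\end{gather*}
Define $M'$ by
\[
\rho'_1=\im t+S_1,\qquad\rho'_j=\rho_{c+j-1}+S_j\quad(2\le j\le d').
\]
The embedding $H(z,w)=(z,w,0,0)$ sends $M$ into $M'$, and $\rho'_1\circ H=\sum_{l\le c}\rho_l\re z_l$ vanishes to second order.

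On $T_0^{1,0}M'$ we use the coordinates $z$ and $(w_1,\dots,w_c,v)$. Up to nonzero constant factors in the off-diagonal blocks, $\cL_\lambda$ has the matrix
\[
\begin{pmatrix}-\sum_{j\ge2}\lambda_jh_{c+j-1}&T(\lambda)\\T(\lambda)^t&0\end{pmatrix}.
\]
Here $T(\lambda)$ is the $n\times q$ matrix of multiplication by $\sum\lambda_jX^{j-1}$ on polynomials of degree less than $q$. It has rank $q$ for every complex $\lambda\ne0$. So $\rk\cL_\lambda\ge2q$, with equality for $\lambda=(1,0,\dots,0)$. Hence $r=r_\C=2(N-n)$.

\subsection*{Example \ref{ex2}}
On $\C^{n+d}$ use coordinates
\[
(z,b,\zeta,w,v)\in\C^{n-1}\times\C\times\C\times\C^{c-1}\times\C^{d'-1},\qquad w=x+iy.
\]
Let $u\in\C^{n+c-2}$ be the coefficient vector of the polynomial
\[
\Big(b^2+\sum_{j=1}^{c-1}w_j^2X^j\Big)\Big(\sum_{l=1}^{n-1}z_lX^{l-1}\Big),
\]
and put $H=(u,b,\zeta,w,v,0)$. This map is an immersion where $(b,w)\ne0$, and is independent of $z$ where $(b,w)=0$. So $E_H=W_H$ has codimension $c$.

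In the target coordinates $(u,b,\zeta,w,v,t)$, define $M'$ by
\begin{align*}
\rho'_0&=\im t+|u|^2+|b|^2(\im\zeta-|b|^2)+x\cdot y,\\
\rho'_k&=\im v_k-\sum_l l^k|u_l|^2-|b|^{2(c+k)}\qquad(1\le k\le d'-1).
\end{align*}
Then $N=n+2c-1$. Since $x\cdot y$ is pluriharmonic, $\cL_\lambda$ is diagonal, with entries $\lambda_0-\sum_k\lambda_kl^k$ in the $u$-variables. For $\lambda\ne0$ at most $d'-1$ of these vanish. Thus $r_\C\ge n+c-d'-1$, and
\[
2N-r_\C\le n+3c+d'-1\le2n-1.
\]

It remains to construct $M$. Let $J$ be the symmetric matrix of the quadratic form $x\cdot y$. On the source, $|u|^2+x\cdot y-|b|^4|z|^2$ can be written as a quadratic form in $(x,y)$ with symmetric matrix $J+\Theta$, where the entries of $\Theta$ are real polynomials vanishing on $\{z=0\}$. Define
\[
(\tilde x,\tilde y)^t:=(I+J^{-1}\Theta)^{1/2}(x,y)^t
\]
by the binomial series. Since $J^{-1}\Theta$ is self-adjoint with respect to $J$, we get $|u|^2+x\cdot y=|b|^4|z|^2+\tilde x\cdot\tilde y$. Let $M$ be given by the $d'-1$ equations $\rho'_k\circ H=0$, $k\ge1$, and by the vanishing of
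\[
\rho_0=\im\zeta-|b|^2+|b|^2|z|^2+\sum_{j=1}^{c-1}|b|^{2j}\tilde x_j,\qquad
\rho_j=\tilde y_j-|b|^{2j+2},
\]
where $1\le j\le c-1$. This is a generic submanifold of codimension $d$, and
\[
\rho'_0\circ H=|b|^2\rho_0+\sum_j\tilde x_j\rho_j.
\]
So $H(M)\subset M'$, and $\rho'_0\circ H$ vanishes to second order.

On $\{z=0\}$ we have $(\tilde x,\tilde y)=(x,y)$. Give $b$ weight $1$, and give the $d$ variables $(\zeta,w,v)$ the weights $2,4,\dots,2d$. Up to terms of higher weight, the equations of $M\cap\{z=0\}$ say that the imaginary parts of these variables equal $|b|^2,|b|^4,\dots,|b|^{2d}$. This is a Bloom--Graham model of finite type \cite{BG}. Hence the slice, and with it $M$, is of finite type at $0$.

\subsection*{Example \ref{ex3}}
Let $M'\subset\C^6_u\times\C^6_v\times\C^2_w\times\C^2_t$ be defined by the complex equation
\[
F:=t_1-\bar t_2+w_1^2-\bar w_2^2+u\cdot\bar v=0.
\]
It is generic, with $d'=2$ and $N=14$. Its real Levi forms are $\re(\varepsilon\,u\cdot\bar v)$ with $\varepsilon\ne0$, so $r=12$. On $\C^{11}$ use coordinates $z',z'',z'''\in\C^3$ and $w\in\C^2$. Write $\alpha=w_1^2$ and $\beta=w_2^2$, and let $H=(u,v,w,0)$ with
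\[
u=(\alpha z''+\beta z''',\ \alpha z'),\qquad v=(\beta z'',\ \beta z'+\alpha z''').
\]
For $w\ne0$, the linear map $(z',z'',z''')\mapsto(u,v)$ is injective, as one sees in each of the cases $\alpha=0$, $\beta=0$ and $\alpha\beta\ne0$. For $w=0$ it is zero. Thus $E_H=W_H=\{w=0\}$. Put
\[
A_1=z'\cdot\overline{(\beta z'+\alpha z''')},\qquad A_2=(\alpha z''+\beta z''')\cdot\overline{z''}.
\]
Then $F\circ H=w_1^2(1+A_1)-\bar w_2^2(1-A_2)$. This vanishes to second order at $0$, and vanishes on
\[
M:=\{w_1\sqrt{1+A_1}=\bar w_2\sqrt{1-A_2}\},
\]
which is generic with $d=2$ and $n=9$.

\subsection*{Example \ref{ex4}}
Let $\rho=\im w-|z|^2$, $j=N-n$ and $\sigma=2N-r-n$, so that $\sigma\ge j\ge1$. We first find a polynomial map $G\colon(\C^{n+1},0)\to(\C^{n+1},0)$, of generic full rank and of rank at least $s$ everywhere, and a real polynomial $F=O(2)$, with the following properties: $F\circ G=a\rho$ with $a(0)=0$, and the complex Hessian of $F$ at $0$ has a rank $r_0$ with
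\begin{equation}\label{r0}
r_0\le r\le r_0+2(j-1).
\end{equation}

If $\sigma\ge n$, then $r\le2j$. Let $G$ be the identity and $F=a\rho$, where $a=|z|^2$ if $r=0$, $a=\im w$ if $r=1$, and $a=\re z_1$ if $r\ge2$. Then $r_0=\min(r,2)$, and \eqref{r0} holds.

If $\sigma<n$, then $s\le\sigma$. Write $z=(b,y,z')\in\C\times\C^{\sigma-1}\times\C^{n-\sigma}$, and put $G=(y,b,bz',bw)$. In coordinates $(y,b,u,u_0)$ on the target of $G$, let
\[
F=\im(u_0\bar b)-|u|^2-|b|^2(|b|^2+|y|^2).
\]
Then $F\circ G=|b|^2\rho$, and $r_0=n-\sigma+2=r-2(j-1)$. (Maps obtained by multiplying by a coordinate in this way appear in \cite[Example 2.3]{BER07} and, for $N=n+1$, in \cite[Example 2.1]{HZZ}.)

Now set $\alpha=\max(0,r-r_0-j+1)$ and $\beta=r-r_0-2\alpha$. From \eqref{r0} and $r\le n+j$ we get $\beta\ge0$, $\alpha+\beta\le j-1$ and $\alpha\le n+1-r_0$. Choose linear forms $\ell_1,\dots,\ell_\alpha$ on $\C^{n+1}$ that are independent on the kernel of the complex Hessian of $F$ at $0$. With new variables $v\in\C^{j-1}$ and $t\in\C$, the hypersurface
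\[
\im t+F+\re\sum_{l=1}^{\alpha}\ell_l\bar v_l+\sum_{l=\alpha+1}^{\alpha+\beta}|v_l|^2=0
\]
in $\C^{N+1}$ has Levi rank $r_0+2\alpha+\beta=r$ at $0$. The map $H=(G,0,0)$ has all the stated properties.

\end{document}
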